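# A short proof for orthogoval affine planes of even order

Claude

*Autonomous unpublished manuscript*

**Abstract.** Colbourn, Ingalls, Jedwab, Saaltink, Smith and Stevens proved that there are two orthogoval Desarguesian affine planes of every order $2^n$, and three mutually orthogoval ones when $\gcd(n,6)=1$. We prove both statements in under a page from one observation: if a semilinear map $T$ has no eigenvector, then $I+T$ sends every line to a curve $y=x^m$ in suitable coordinates. The proof gives three planes for every odd $n$. The same observation gives seven planes of order 8, previously found by computer search.

## 1. Introduction

Two planes of the same order on the same point set, both affine or both projective, are *orthogoval* if each line of one meets each line of the other in at most two points.

### Known results

Pairs of orthogoval projective planes are classical; see [3] for the history. The main new result of Colbourn, Ingalls, Jedwab, Saaltink, Smith and Stevens [1] concerns Desarguesian affine planes of order $2^n$:

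* Two orthogoval planes exist for every $n$ [1, Corollary 3.9]. The proof counts irreducible cubics, characterizes translation conics, builds a pencil of nonsingular conics, and identifies the resulting translation plane.
* Three mutually orthogoval planes exist when $\gcd(n,6)=1$ [1, Corollary 3.16]. This has a separate proof, using three lemmas on roots of polynomials, a bijectivity calculation, and a case analysis of line intersections.

They also found seven planes of orders 4 and 8 by computer [1, Theorem 3.19]. They asked whether more than two planes exist when $n>3$ and $\gcd(n,6)>1$.

The most direct earlier proof for pairs that I know is Saaltink's [2, Theorem 5]. It works in every dimension, and eliminates variables from the intersection equations in two cases. For triples I know no earlier proof besides that of [1]. Both [2] and [3, Table 1] record the condition $\gcd(n,6)=1$.

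### What is new

**Theorem 1.** *Let $q=2^n$ with $n\ge1$.*

*(a) There are two orthogoval Desarguesian affine planes of order $q$.*

*(b) If $n$ is odd, there are three mutually orthogoval Desarguesian affine planes of order $q$.*

Section 2 is the complete proof. It treats both parts with one map and one short lemma, and uses only basic facts about finite fields. It needs no pencils, spreads, enumeration of polynomials or elimination.

Part (b) is stronger than the result of [1]. It answers their question for all odd $n$, and to my knowledge the cases $n=9,15,21,\dots$ are new.

The later sections are supplements. Section 3 constructs the sets of seven planes by hand. Section 4 derives the covering arrays attached to Theorem 1. Section 5 recovers the specific constructions of [1] and the affine theorem of [2] cited above, and recalls the projective case.

### Sources of the ingredients

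The curves $y=x^{2^k}$ are Segre's translation ovals [4]. Irreducible semilinear maps, and their connection with polynomials without roots, are standard in semifield theory; see [5] and [6, §4.2]. Using an additive permutation and its square to get three planes is an idea of [1]. Saaltink [2, Lemma 3] also obtains a polynomial without roots by pigeonhole. The simplification here comes from writing the permutation as $I+T$ and viewing the image of each line in its own basis $v,Tv$.

## 2. Proof of Theorem 1

Let $F=\mathbb F_{2^n}$ and $V=F^2$. Let $\mathcal A$ be the usual affine plane on $V$, with lines $u+Fv$ for $v\neq0$. For a permutation $f$ of $V$, the images of these lines form an isomorphic, hence Desarguesian, plane $f\mathcal A$. Write $\perp$ for "is orthogoval to". Permutations preserve the sizes of intersections, so

$$
f^i\mathcal A\perp f^j\mathcal A\iff \mathcal A\perp f^{\,j-i}\mathcal A. \tag{1}
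$$

For $m$ a power of 2, an additive map $T:V\to V$ is *$m$-semilinear* if $T(tv)=t^m\,Tv$ for all $t\in F$ and $v\in V$. It is *irreducible* if $v$ and $Tv$ are linearly independent over $F$ for every $v\ne0$.

**Lemma 2.** *Let $m=2^k$ with $\gcd(k,n)=1$, and let $T$ be $m$-semilinear and irreducible. Then $I+T$ is a permutation of $V$, and $\mathcal A\perp(I+T)\mathcal A$.*

*Proof.* The additive map $I+T$ has trivial kernel by irreducibility, so it is a permutation. On the line $u+Fv$ it is given by

$$
u+tv\ \longmapsto\ (u+Tu)+t\,v+t^m\,Tv .
$$

In the affine coordinates with origin $u+Tu$ and basis $v,Tv$, the image is therefore $\{(t,t^m):t\in F\}$. The chord from $(s,s^m)$ to $(t,t^m)$ has slope $(s+t)^{m-1}$. For fixed $s$ these slopes are distinct, because $\gcd(2^k-1,2^n-1)=1$. So no three points of the image are collinear. ∎

*Proof of (a).* The map $t\mapsto t^3+t^2$ on $F$ sends both 0 and 1 to 0, so it misses some value $c$. Define the 2-semilinear map

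$$
T(x,y)=(x^2+cy^2,\ x^2),
$$

and put $f=I+T$. For $v=(x,y)\neq0$ we have

$$
\det(v,Tv)=x^3+x^2y+cy^3\neq0 .
$$

This is clear when $y=0$, and otherwise follows from the choice of $c$ on dividing by $y^3$. So $T$ is irreducible, and $\mathcal A\perp f\mathcal A$ by Lemma 2. ∎

*Proof of (b).* In characteristic 2 we have $f^2=I+T^2$, and $T^2$ is 4-semilinear. Suppose that $T^2v=\lambda v$ with $v\ne0$. Since $n$ is odd, $3\nmid 2^n-1$, so $\lambda=\mu^3$ for some $\mu\in F$. The nonzero vector $w=\mu v+Tv$ then satisfies

$$
Tw=\mu^2\,Tv+\mu^3v=\mu^2w,
$$

contradicting the irreducibility of $T$. So $T^2$ is irreducible, and Lemma 2 with $k=2$ gives $\mathcal A\perp f^2\mathcal A$. By (a) and (1), the planes $\mathcal A$, $f\mathcal A$, $f^2\mathcal A$ are mutually orthogoval. ∎

## 3. Seven planes without a computer

**Proposition 3** ([1, Theorem 3.19]). *There are seven mutually orthogoval Desarguesian affine planes of order 8, and seven of order 4. For order 4, seven is the maximum.*

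*Proof for order 8.* Take $V=\mathbb F_{64}$, viewed as a plane over $F=\mathbb F_8$. Let $a$ be a primitive element of $\mathbb F_{64}$, and put $Tz=az^4$ and $f=I+T$.

The map $T^3$ is multiplication by $a^{21}$, a primitive cube root of unity, so $T^6+T^3+I=0$. The ninth cyclotomic polynomial $X^6+X^3+1$ is irreducible over $\mathbb F_2$, since 2 has order 6 modulo 9. Hence $K=\mathbb F_2[T]$ is a field of order 64 in which $T$ has order 9, and $V$ is one-dimensional over $K$.

Let $d\in\{1,2,4\}$. Then $T^d$ is a Galois conjugate of $T$, so it generates $K$. It therefore leaves no additive subgroup invariant except $0$ and $V$. In particular it leaves no line $Fv$ invariant, so it is irreducible. It is $2^{2d}$-semilinear with $\gcd(2d,3)=1$, and $f^d=I+T^d$. Lemma 2 gives

$$
\mathcal A\perp f^d\mathcal A\qquad(d=1,2,4).
$$

Since $f\in K^*$, the element $f^7$ is a ninth root of unity, hence a power of $T$. As $T$ maps lines to lines, $f^7\mathcal A=\mathcal A$. Every nonzero residue modulo 7 is one of $\pm1,\pm2,\pm4$. By (1), the planes $\mathcal A,f\mathcal A,\dots,f^6\mathcal A$ are mutually orthogoval. ∎

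*Proof for order 4.* This case is a classical cyclic solution of Kirkman's schoolgirl problem, a connection noted in [1]. Let $\alpha\in\mathbb F_8$ satisfy $\alpha^3=\alpha+1$. In the group $\mathbb F_8\times\mathbb F_2$, use the labels $\infty=(0,1)$, $i=(\alpha^i,0)$ and $i'=(\alpha^i,1)$ for $i\in\mathbb Z_7$. The triples

$$
\{\infty,0,0'\},\quad\{1,2,4\},\quad\{6,3',4'\},\quad\{5,1',6'\},\quad\{3,2',5'\}
$$

partition the nonidentity elements, and each sums to the identity. Adjoining the identity gives five subgroups of order 4, whose cosets form an affine plane. It is Desarguesian because the affine plane of order 4 is unique.

The powers of the automorphism $(x,e)\mapsto(\alpha x,e)$ give seven such planes. The five triples lie in five different orbits of length 7: the first contains $\infty$, the second has no primed label, and the primed labels in the others differ by $\pm1,\pm2,\pm3$ respectively. So the 35 subgroups are distinct, and cosets of any two of them share at most two points.

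Finally, each plane has $20\binom43=80$ collinear triples out of $\binom{16}3=560$. No triple is collinear in two orthogoval planes, so there are at most seven planes. ∎

## 4. Covering arrays

A $\mathrm{CA}_\lambda(N;3,k,q)$ is an $N\times k$ array over $q$ symbols such that, in any three columns, every triple of symbols appears in at least $\lambda$ rows. The following appears in [1, §4], where the case $s=3$ requires $\gcd(n,6)=1$. The passage from vectors to arrays is the standard one used there.

**Corollary 4.** *Let $q=2^n$. A $\mathrm{CA}_{s-1}(sq^3-q;\,3,\,q^2+2,\,q)$ exists for $s=2$, and also for $s=3$ if $n$ is odd.*

*Proof.* Use $T$ and $f$ from Section 2, and fix a basis $e_1,e_2$ of $V$. Index the columns by $V\cup\{\infty_1,\infty_2\}$. For $0\le i<s$, assign to the columns the vectors

$$
h_i(v)=(f^iv,\,1),\qquad h_i(\infty_r)=(T^ie_r,\,0)
$$

in $V\oplus F$. Any three distinct columns receive dependent vectors for at most one $i$:

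* For three points of $V$, this holds because the planes $f^{-i}\mathcal A$ are mutually orthogoval.
* For $v,\infty_1,\infty_2$ the vectors are always independent, since the semilinear bijection $T^i$ takes bases to bases.
* Suppose the vectors for $u,v,\infty_r$ are dependent at index $i$. Then $f^i(u+v)=tw$, where $w=T^ie_r$ and $t\ne0$. Let $j=i+d<s$ with $d\in\{1,2\}$. As $T^d$ is irreducible, $f^j(u+v)=tw+t^{2^d}T^dw$ is not a multiple of $T^dw=T^je_r$. So the vectors are independent at every later index.

For each $i$ and each linear functional $\ell$ on $V\oplus F$, form the row $\ell\circ h_i$. In any three columns, these $sq^3$ rows show every triple at least $s-1$ times. Each of the $q$ functionals vanishing on $V$ gives the same row for all $s$ values of $i$. Delete one copy of each of these rows. Since $s-1$ copies remain, the covering property is preserved. ∎

## 5. The earlier constructions

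**Pencils of conics** [1, Theorem 3.8]. Consider a pencil generated by two translation conics, that is, forms of shape $ax^2+by^2+(gx+hy)z$. Suppose all its members are nonsingular. Write the pair of forms as $Qv+zLv$, where $v=(x,y)$, the map $Q$ is 2-semilinear, and $L$ is linear.

If $Qv$ and $Lv$ were dependent for some $v\neq0$, a nonzero functional $\ell$ would vanish on both. Then $(v:0)$ would be a singular point of the member $\ell\circ Q+z\,\ell\circ L$. Hence $L$ is invertible and $T=L^{-1}Q$ is irreducible.

The affine parts of the conics are the preimages of the lines through 0 under $L+Q=L(I+T)$. Their translates thus form the Desarguesian plane $(I+T)^{-1}\mathcal A$, which is orthogoval to $\mathcal A$ by Lemma 2 and (1).

**The maps $\phi_k$** [1, Theorem 3.15]. Let $\gcd(6k,n)=1$ and $\phi_k=\sigma+M$, where

$$
\sigma(x,y)=(x^{2^k},y^{2^k}),\qquad M(x,y)=(y,x+y).
$$

The maps $\sigma$ and $M$ commute, $\sigma^n=I$, and $M^2+M+I=0$. Put $T=M^{-1}\sigma$. Then $\phi_k^i=(I+T)^iM^i$, so $\phi_k^i\mathcal A=(I+T)^i\mathcal A$.

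Since $3\nmid n$, the map $T^{2n}=M^{-2n}$ equals $M$ or $M^2$. Neither has an eigenvector, because $X^2+X+1$ has no root in $F$ when $n$ is odd. A line $Fv$ invariant under $T$ or $T^2$ would be invariant under $T^{2n}$, so both $T$ and $T^2$ are irreducible. By Lemma 2 and (1), the planes $\mathcal A$, $\phi_k\mathcal A$, $\phi_k^2\mathcal A$ are mutually orthogoval.

**Any dimension and characteristic** [2, Theorem 5]. For a prime $p$ and $d\ge2$, there are two copies of $\mathrm{AG}(d,p^n)$ on one point set such that a line of one meets a line of the other in at most $p$ points.

To see this, let $N=1+p+\dots+p^{d-1}$. As before, choose $c\in\mathbb F_{p^n}$ outside the image of $t\mapsto t^N-t^{N-1}$, so that $c\neq0$. Define the injective semilinear map

$$
T(x_1,\dots,x_d)=(x_1^p+cx_d^p,\ x_1^p,\ \dots,\ x_{d-1}^p).
$$

If $Tv=\lambda v$ with $v\ne0$, then $\lambda\ne0$ and $x_{i+1}=x_i^p/\lambda$, so $x_1\neq0$. Rescale $v$, changing $\lambda$ accordingly, so that $x_1=1$. Then $x_d^p=\lambda^{1-N}$, and the first coordinate gives $c=\lambda^N-\lambda^{N-1}$, a contradiction. As in Lemma 2, $I+T$ is a permutation taking each line to a plane curve $y=x^p$. Such a curve meets any line in at most $p$ points.

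**Projective planes** [1, Theorem 2.2]. For every prime power $q$ there are two orthogoval copies of $\mathrm{PG}(2,q)$. The classical proof by inversion (see [2, §3]) is already short, and I include it only for completeness.

Take $\mathbb F_{q^3}^*/\mathbb F_q^*$ as the point set. Three distinct collinear points have representatives $x,y,x+y$ with $t=x/y\notin\mathbb F_q$. Their inverses, multiplied by $yt(t+1)$, are $t+1$, $t^2+t$ and $t$. These are independent over $\mathbb F_q$ because $t$ has degree 3. So inversion carries the plane to an orthogoval one.

## 6. Scope

For even $n$ the map $I+T^2$ is $\mathbb F_4$-linear, so it sends the four collinear points $\mathbb F_4v$ to collinear points. The three planes of Section 2 are therefore mutually orthogoval exactly when $n$ is odd. The question of [1] for even $n\ge4$ is not settled here.

I have not revisited the general upper bounds of [1], its results on affine planes of order 3 and projective planes of order at most 5, or its covering arrays beyond those of Corollary 4.
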